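\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prs}{\langle\;,\;\rangle}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\summ}{\sum_{m\not\sim i,j}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}

\begin{document}

\begin{frontmatter}

\title{Homogeneous metrics with harmonic curvature are Ricci-parallel
in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Aberaouze and Boucetta that harmonic
curvature forces a parallel Ricci tensor for left invariant metrics on solvable
Lie groups and on Lie groups of dimension $\leq6$. The proof uses no Lie theory
and applies whenever the Ricci eigenvalues are constant, hence to every
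homogeneous Riemannian manifold.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

Let $(M,\prs)$ be a Riemannian manifold with Levi-Civita connection $\na$,
curvature $R(X,Y)=\na_{[X,Y]}-[\na_X,\na_Y]$ and Ricci operator $\Ric$. The
curvature is called \emph{harmonic} when the tensor
\[
(\dv R)(X,Y,Z)=\sum_{i=1}^n\langle(\na_{E_i}R)(E_i,X)Y,Z\rangle,
\]
computed in any local orthonormal frame $(E_1,\ldots,E_n)$, is zero.
Contracting the second Bianchi identity gives
\begin{equation}\label{bianchi}
(\dv R)(X,Y,Z)=\langle(\na_Y\Ric)Z-(\na_Z\Ric)Y,X\rangle.
\end{equation}
So harmonic curvature means that $\Ric$ is a \emph{Codazzi tensor}, that is, a
field $A$ of symmetric endomorphisms with $(\na_XA)Y=(\na_YA)X$.
Ricci-parallel metrics have this property, and the converse fails even on
compact manifolds \cite{der}. For homogeneous manifolds the converse is an old
question (see the introduction of \cite{bdn5}), which Aberaouze and Boucetta
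\cite{ab} put forward as a conjecture.

\begin{conjecture}\label{conj}
On a homogeneous Riemannian manifold, $\dv R=0$ implies $\na\Ric=0$.
\end{conjecture}

The known cases include dimensions four \cite{ps} and five \cite{bdn5}, spheres
and projective spaces \cite{pq}, naturally reductive spaces \cite{rt} and
nilpotent Lie groups \cite{atri}. The main theorem of \cite{ab} (Theorem 3.2 of
the arXiv version) treats left invariant metrics for which every eigenspace of
$\Ric$ is a solvable subalgebra, and therefore all solvable Lie groups. Its
proof adapts Lauret's work on Einstein solvmanifolds \cite{lauret}, which rests
on geometric invariant theory. The same paper treats Lie groups of dimension
$\leq6$ by a case analysis completed with Maple.

The simplest proof we know for solvable groups is due to Bourzik, Dani and
Nabil \cite{bdn}. They show more generally that all left invariant Codazzi
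tensors on these groups are parallel, with no assumption on the curvature; we
do not reprove this extension. They use representations of the eigenspaces and
the nilpotency of the derived ideal to build a quotient with abelian
eigenspaces. This quotient is flat by D'Atri's formula for the scalar curvature
\cite{atri} and a theorem of Milnor \cite{milnor}, and they conclude by
D'Atri's result on the sign of the sectional curvature. The argument needs the
whole group to be solvable, so it gives neither the full main theorem of
\cite{ab} nor the result in dimension $\leq6$.

Our aim is to obtain both results of \cite{ab} from one short computation. Of
the steps just listed we keep only the last one. We exhibit a $1$-form which
vanishes identically and whose divergence, when the curvature is harmonic, is a
nonzero multiple of a sum of squares of curvature components. Homogeneity
serves only to make the eigenvalues of $\Ric$ constant, so the argument proves
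Conjecture \ref{conj}. Nothing is assumed beyond the Ricci identity, the
symmetries of $R$ and \eqref{bianchi}.

Section \ref{section2} gives, with proofs, two facts about the curvature in the
presence of a Codazzi tensor. Section \ref{section3} contains the divergence
identity, the main theorem and its consequences.

\section{Preliminaries}\label{section2}

The two propositions below are essentially known. Proposition \ref{ds} is a
theorem of Derdzi\'nski and Shen \cite{dsh}; see \cite{mm} for another short
proof. Proposition \ref{mixed} is the polarized form of a formula for the
sectional curvature which comes from Cartan's theory of isoparametric
hypersurfaces; compare \cite{atri,rt} and \cite[Appendix A]{lqw}.

Let $A$ be a Codazzi tensor on $(M,\prs)$ with \emph{constant eigenvalues},
meaning that its characteristic polynomial is the same at all points. The
projections onto its eigenspaces are polynomials in $A$ with constant
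coefficients, hence smooth. So near any point there is an orthonormal frame
$(E_1,\ldots,E_n)$ with $AE_i=\la_iE_i$ and $\la_i$ constant. We work on the
domain of such a frame. We put $\la_{ij}=\la_i-\la_j$, and we write $i\sim j$
and call $i,j$ \emph{equivalent} when $\la_i=\la_j$. Set
\[
\Ga_{ijk}=\langle\na_{E_i}E_j,E_k\rangle,\quad
C_{ijk}=\langle(\na_{E_i}A)E_j,E_k\rangle,\quad
R_{ijkl}=\langle R(E_i,E_j)E_k,E_l\rangle.
\]
For a $3$-tensor $U$, the symbol $\na_iU_{jkl}$ stands for
$(\na_{E_i}U)(E_j,E_k,E_l)$.

The Codazzi equation says that $C$ is totally symmetric, and differentiating
$AE_j=\la_jE_j$ gives
\begin{equation}\label{c}
C_{ijk}=\la_{jk}\Ga_{ijk}.
\end{equation}
Hence \emph{$C_{ijk}=0$ whenever two of the three indices are equivalent}. The
Ricci identity $\na^2_{X,Y}A-\na^2_{Y,X}A=[A,R(X,Y)]$ reads
\begin{equation}\label{ricci}
\na_iC_{jkl}-\na_jC_{ikl}=\la_{lk}R_{ijkl}.
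\end{equation}

\begin{pr}\label{ds}
If $R_{ijkl}\neq0$ at some point, then $i\sim k$ and $j\sim l$, or $i\sim l$
and $j\sim k$.
\end{pr}

\begin{proof}
By \eqref{ricci} and the symmetry $R_{jlik}=R_{ikjl}$,
\[
(\na_iC_{jkl}-\na_kC_{ijl})+(\na_jC_{ikl}-\na_lC_{ijk})
=(\la_k+\la_l-\la_i-\la_j)R_{ikjl}.
\]
The left side is symmetric in $i,j$. Exchange $i$ and $j$, subtract, and use
the first Bianchi identity $R_{ikjl}-R_{jkil}=R_{ijkl}$. We obtain, for all
indices,
\begin{equation}\label{sum}
(\la_k+\la_l-\la_i-\la_j)R_{ijkl}=0.
\end{equation}
Suppose that $R_{ijkl}\neq0$. Then $\la_i+\la_j=\la_k+\la_l$. Moreover
$R_{jkil}\neq0$ or $R_{ikjl}\neq0$, so \eqref{sum} also gives
$\la_j+\la_k=\la_i+\la_l$ or $\la_i+\la_k=\la_j+\la_l$. The first case yields
$i\sim k$, $j\sim l$, and the second yields $i\sim l$, $j\sim k$.
\end{proof}

Now let $U$ be any $3$-tensor whose components, like those of $C$, vanish
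whenever two indices are equivalent. Suppose that $j\sim l$. In the expression
\[
\na_iU_{jkl}=E_i(U_{jkl})
-\sum_m\left(\Ga_{ijm}U_{mkl}+\Ga_{ikm}U_{jml}+\Ga_{ilm}U_{jkm}\right),
\]
the functions $U_{jkl}$ and $U_{jml}$ are identically zero, and so are all the
terms with $m\sim j$. In the other terms we use \eqref{c} to replace $\Ga$ by
$C$, after which those with $m\sim i$ drop out as well. Thus
\begin{equation}\label{u}
\na_iU_{jkl}=-\summ\frac{C_{ijm}U_{mkl}+C_{ilm}U_{jkm}}{\la_{jm}}
\qquad\mbox{if } j\sim l,
\end{equation}
where $m$ runs over the indices equivalent to neither $i$ nor $j$.

Let $I$ be the set of quadruples $(i,j,k,l)$ with $i\sim k$, $j\sim l$ and
$i\not\sim j$. It is stable under the two involutions
\[
\sigma:(i,j,k,l)\mapsto(j,i,l,k)\quad\mbox{and}\quad
\tau:(i,j,k,l)\mapsto(i,l,k,j).
\]
For $(i,j,k,l)\in I$, put
\begin{equation}\label{s}
S_{ijkl}=\summ\frac{C_{ijm}C_{klm}}{\la_{im}\la_{jm}}
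=\frac1{\la_{ij}}\summ C_{ijm}C_{klm}
\left(\frac1{\la_{jm}}-\frac1{\la_{im}}\right).
\end{equation}

\begin{pr}\label{mixed}
For $(i,j,k,l)\in I$, we have $R_{ijkl}=S_{ijkl}+S_{ilkj}$. In particular, on
$I$, the components $R_{ijkl}$ are invariant under $\tau$ as well as under
$\sigma$.
\end{pr}

\begin{proof}
Use \eqref{ricci}, then \eqref{u} with $U=C$ for $(j,i,l,k)$ and for
$(i,j,k,l)$:
\[
\la_{ij}R_{ijkl}=\na_jC_{ilk}-\na_iC_{jkl}
=\summ\left(C_{ijm}C_{klm}+C_{ilm}C_{kjm}\right)
\left(\frac1{\la_{jm}}-\frac1{\la_{im}}\right).
\]
Dividing by $\la_{ij}$ gives the formula, hence the invariance under $\tau$.
The invariance under $\sigma$ is a symmetry of $R$.
\end{proof}

\section{Metrics with harmonic curvature and constant Ricci eigenvalues are
Ricci-parallel}\label{section3}

We keep the notation of Section \ref{section2}. Let $T$ be the $3$-tensor with
components
\[
T_{ijk}=\frac{C_{ijk}}{\la_{jk}}\quad\mbox{if } j\not\sim k,\qquad
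T_{ijk}=0\quad\mbox{if } j\sim k.
\]
By \eqref{c}, this is the part of the connection which mixes different
eigenspaces. It is skew-symmetric in its last two indices, and its components
vanish whenever two indices are equivalent. The new step in the proof is the
following identity, obtained by pairing $T$ with $\dv R$.

\begin{theo}\label{id}
For any Codazzi tensor with constant eigenvalues on a Riemannian manifold,
\begin{equation}\label{key}
\sum_{j,k,l}(\dv R)_{jkl}\,T_{jkl}=\frac32\sum_{(i,j,k,l)\in I}R_{ijkl}^2.
\end{equation}
\end{theo}

\begin{proof}
If $R_{ijkl}\neq0$, then $j\sim k$ or $j\sim l$ by Proposition \ref{ds}, and so
$T_{jkl}=0$. Therefore the $1$-form with components
$\sum_{j,k,l}R_{ijkl}T_{jkl}$ vanishes identically. Taking its divergence, we
get
\begin{equation}\label{div}
\sum_{j,k,l}(\dv R)_{jkl}\,T_{jkl}=-\sum_{i,j,k,l}R_{ijkl}\na_iT_{jkl}.
\end{equation}
If the four indices are equivalent, then $\na_iT_{jkl}=0$ by \eqref{u}, because
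$C_{ijm}=C_{ilm}=0$. By Proposition \ref{ds}, there remain the terms with
$(i,j,k,l)\in I$ and those with $(i,j,l,k)\in I$. These two families have the
same sum, since both factors are skew-symmetric in $k,l$. Using also $\sigma$,
we find
\begin{equation}\label{sym}
\sum_{i,j,k,l}R_{ijkl}\na_iT_{jkl}=2\sum_IR_{ijkl}\na_iT_{jkl}
=\sum_IR_{ijkl}\left(\na_iT_{jkl}+\na_jT_{ilk}\right).
\end{equation}
For $(i,j,k,l)\in I$, formula \eqref{u} with $U=T$ gives
\[
\na_iT_{jkl}=-\summ\frac{C_{ijm}C_{klm}}{\la_{ij}\la_{jm}}-S_{ilkj},\qquad
\na_jT_{ilk}=\summ\frac{C_{ijm}C_{klm}}{\la_{ij}\la_{im}}-S_{ilkj}.
\]
By \eqref{s}, these add up to $-S_{ijkl}-2S_{ilkj}$. So \eqref{div} and
\eqref{sym} yield
\[
\sum_{j,k,l}(\dv R)_{jkl}\,T_{jkl}
=\sum_IR_{ijkl}S_{ijkl}+2\sum_IR_{ijkl}S_{ilkj}.
\]
By Proposition \ref{mixed}, the sums $\sum_IR_{ijkl}S_{ijkl}$ and
$\sum_IR_{ijkl}S_{ilkj}$ are equal (apply $\tau$) and their total is
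$\sum_IR_{ijkl}^2$. Each of them is thus $\frac12\sum_IR_{ijkl}^2$, and
\eqref{key} follows.
\end{proof}

It remains to find a nonzero term on the right of \eqref{key} when
$\na A\neq0$. We do this by the extremal choice made in
\cite[Proposition 3.1]{rt}, which extends \cite[Proposition 3]{atri}.

\begin{theo}\label{main}
On a Riemannian manifold with harmonic curvature, every Codazzi tensor $A$ with
constant eigenvalues is parallel. In particular, if such a manifold has
constant Ricci eigenvalues, then it is Ricci-parallel.
\end{theo}

\begin{proof}
By Theorem \ref{id}, $R_{ijij}=0$ whenever $i\not\sim j$. Suppose that $C\neq0$
at some point. Among the triples with $C_{ijk}\neq0$ at this point, choose one
for which $\la_j-\la_i$ is largest, and note that $i\not\sim j$. If
$C_{ijm}\neq0$, then $C_{imj}\neq0$ and $C_{mji}\neq0$, so maximality gives
$\la_i\leq\la_m\leq\la_j$. Both inequalities are strict, since $m\not\sim i,j$.
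By Proposition \ref{mixed},
\[
R_{ijij}=2\summ\frac{C_{ijm}^2}{(\la_i-\la_m)(\la_j-\la_m)}<0,
\]
because no term is positive and the term $m=k$ is negative. This contradiction
shows that $\na A=0$. For the last assertion take $A=\Ric$, which is a Codazzi
tensor by \eqref{bianchi}.
\end{proof}

Isometries preserve $\Ric$, so its eigenvalues are constant on a homogeneous
manifold. This gives Conjecture \ref{conj} and, with it, the results of
\cite{ab}.

\begin{co}
The Ricci tensor of a homogeneous Riemannian manifold with harmonic curvature
is parallel.
\end{co}

\begin{co}
Let $G$ be any Lie group with a left invariant Riemannian metric whose
curvature is harmonic. Then $\na\Ric=0$. In particular, this holds when the
eigenspaces of $\Ric$ are solvable subalgebras, when $G$ is solvable, and when
$\dim G\leq6$.
\end{co}

We end with a classical example, not used above, on which \eqref{key} can be
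checked by hand. Up to scaling and covering, it is Cartan's minimal
isoparametric hypersurface of $S^4$ with its shape operator. Give
$\mathrm{SU}(2)$ the left invariant metric having an orthonormal frame with
\[
[E_1,E_2]=E_3,\quad[E_2,E_3]=E_1,\quad[E_3,E_1]=4E_2,
\]
and let $A=\mathrm{Diag}(1,0,-1)$. Koszul's formula gives
$(\Ga_{123},\Ga_{231},\Ga_{312})=(2,-1,2)$, and $\Ga_{ijk}=0$ when an index is
repeated. So $C_{123}=C_{231}=C_{312}=2$, and $A$ is a Codazzi tensor which is
not parallel. We have $(R_{1212},R_{2323},R_{3131})=(4,4,-8)$ and
$\Ric=\mathrm{Diag}(-4,8,-4)$. By \eqref{bianchi}, the components of $\dv R$
with indices $123$, $231$, $312$ are $24$, $-48$, $24$. Both sides of
\eqref{key} equal $288$. The example also shows that harmonic curvature cannot
be dropped from Theorem \ref{main}, even for a left invariant Codazzi tensor
with abelian eigenspaces.

\end{document}
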